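\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{introremark}{Remark}[maintheorem]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\rmn}{\mathrm{N}}
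\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ch}{\mathrm{ch}}

\title[Difference equations and unit rank one]{Difference equations,
Stark units, and number fields of unit rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Stark units over real quadratic fields, and their conjectural
  counterparts over complex cubic fields, are multipliers of meromorphic
  difference equations on which the units of the base field act. We
  determine all number fields with infinite unit group that carry such
  equations: outside these two families, every system of any rank is
  equivalent to a constant one. We also show that Stark numbers in unit
  rank at least $2$ cannot be isolated by equations like the finite
  pentagon relation. Finally, we replace difference equations by vector
  bundles on complex tori. For every totally imaginary quartic field
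  without quadratic subfields, we attach special values to torsion points
  and prove finite Fourier identities for them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a number field with an archimedean place $v$. The rank-$1$
abelian conjecture of Stark \cite{stark} predicts that the derivatives at
$s=0$ of partial zeta functions of $k$ are logarithms of units in class
fields split at $v$. It has content only when all other archimedean
places are real \cite[Chapter~IV]{tate}. Stark proved it over $\Q$ and
over imaginary quadratic fields. Following Zhang \cite{zhang}, we divide
the remaining base fields into
\begin{itemize}
  \item \textit{Type I}: totally real fields of degree at least $2$;
  \item \textit{Type II}: fields of degree at least $3$ with exactly one
    complex place.
\end{itemize}

There has been recent progress on the smallest fields of each type. Over
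real quadratic fields, Radchenko and Wheeler \cite{rw1} proved that the
Stark numbers are algebraic. They write these numbers as values of the
modular quantum dilogarithm and show that the values satisfy a finite
pentagon relation with only finitely many solutions. As reported in
\cite[Section~1]{zhang}, their sequel \cite{rw2} proves the first two
assertions of Stark's conjecture over these fields. Over complex cubic
fields, Bergeron--Charollois--Garc\'{i}a \cite{bcg} proved a Kronecker
limit formula in terms of the elliptic gamma function, and Zhang
\cite{zhang} proved Stark's conjecture for cyclotomic extensions. Morain
\cite{morain} proposes higher elliptic gamma values for the larger fields
of type II.

The quantum dilogarithm and the elliptic gamma function have a structure
in common: each expresses the invariance of a linear difference equation
under a unit of $k$. It is natural to try to reach larger fields by
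allowing systems of higher rank, and we determine exactly when such
systems exist. We do not prove any new case of Stark's conjecture. Our
first results are obstructions. Our last result is a construction for a
new class of fields, and the algebraicity of the numbers it produces
remains open.

\subsection{Difference systems with multiplication by units}

Fix an embedding $k\subset\C$ inducing $v$, a fractional ideal $L$ of
$k$, and a subgroup $U\subset\calo_k^\times$ of finite index. The group
$\Gamma:=L\rtimes U$ acts on $\C$ by the maps $z\mapsto uz+\lambda$. Let
$\calm$ be the field of meromorphic functions on $\C$.

\begin{definition}
  A \emph{difference system} of rank $r$ for $\Gamma$ is a family of
  matrices $A_g\in\GL_r(\calm)$, indexed by $g\in\Gamma$, such that
  \[
    A_{gh}(z)=A_g(hz)A_h(z).
  \]
  It is \emph{equivalent} to the system $B(gz)A_g(z)B(z)^{-1}$ for every
  $B\in\GL_r(\calm)$. It is \emph{constant} if every $A_g$ lies in
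  $\GL_r(\C)$.
\end{definition}

We impose no growth condition. Call a matrix \emph{regular} at a point if
it is holomorphic and invertible there. If $g$ fixes $x\in\C$ and $A_g$
is regular at $x$, we call the eigenvalues of $A_g(x)$
\emph{multipliers}. Up to normalization and passage to subgroups of
finite index, the special values in \cite{rw1} and \cite{bcg} are
multipliers of systems of rank $1$. In those systems, translations act by
trigonometric or theta functions, and a unit acts by a quantum
dilogarithm or by a product of elliptic gamma functions.

\begin{maintheorem}
  \label{thm:classification}
  Let
  \begin{itemize}
    \item $k$ be a number field with infinite unit group;
    \item $v$ be any archimedean place of $k$; and
    \item $\Gamma=L\rtimes U$ be as above.
  \end{itemize}
  Then $\Gamma$ has a difference system that is not equivalent to a
  constant one if and only if either $k$ is real quadratic, or $k$ is
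  complex cubic and $v$ is its complex place.
\end{maintheorem}

\begin{maincorollary}
  \label{cor:multipliers}
  Outside the two cases of Theorem~\ref{thm:classification}, the
  multipliers of a difference system lie in a finitely generated subgroup
  of $\C^\times$. In particular, its algebraic multipliers generate a
  finite extension of $k$.
\end{maincorollary}

\begin{introremark}
  The corollary applies to all fields of type I of degree at least $3$
  and to all fields of type II of degree at least $4$. It does not
  conflict with the conjectures in \cite{morain}, which concern cocycles
  of degree at least $2$. It shows that no matrix-valued cocycle of
  degree $1$ can take their place.
\end{introremark}

\subsection{Polynomial relations among Stark numbers}

One might still hope to find a pentagon relation in higher degree by
other means. Let $k$ be of type I or II, with $v$ complex in type II.
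Assume that $U$ is torsion-free and positive at the archimedean places
other than $v$, and let $\sgn(y)$ be the product of the signs of $y$ at
those places. Let $G(U)$ be the finite group of $U$-fixed points in
$k/L$. For nonzero $x\in G(U)$, define
\[
  Z_U(s,x):=\sum_{y\in(x+L)/U}\sgn(y)\,\lvert\rmn(y)\rvert^{-s},
  \qquad
  \theta_U(x):=\exp Z_U'(0,x).
\]
Up to an exponential factor, $Z_U(s,x)$ is an integral combination of
partial zeta functions. We call the positive real numbers $\theta_U(x)$
\emph{Stark numbers}.

The equations in \cite[Theorem~2]{rw1} depend only on the finite group of
fixed points and on roots of unity of bounded order. Each group therefore
gives finitely many systems of equations. In larger unit rank, equations
of this kind cannot isolate the Stark numbers unless all of these equal
$1$.

\begin{maintheorem}
  \label{thm:relations}
  Let
  \begin{itemize}
    \item $k$ be of type I or II, with unit rank at least $2$;
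    \item $V_1,\ldots,V_n$ be Zariski closed subsets of
      $(\C^\times)^{G(U)-\{0\}}$.
  \end{itemize}
  Suppose that $\theta_{U'}\in V_1\cup\cdots\cup V_n$ for every subgroup
  $U'\subset U$ of finite index with $G(U')=G(U)$. Then some $V_i$
  contains $(\theta_U(x)^t)_x$ for all $t\in\R$.
\end{maintheorem}

\subsection{Totally imaginary fields}

The fields of unit rank $1$ are the real quadratic fields, the complex
cubic fields, and the totally imaginary quartic fields.
Theorem~\ref{thm:classification} excludes the third family, but we
recover its generic members by using both complex places at once.

Let $k$ be totally imaginary of degree $2d$. Choose one embedding
$\sigma_i$ at each archimedean place, and let $X:=\C^d/L$ be the
resulting complex torus. It need not be algebraic. Units of $k$ act on
$X$ by automorphisms.

\begin{maintheorem}
  \label{thm:tori}
  \leavevmode
  \begin{enumerate}[(i)]
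    \item Suppose that $d\geq3$. Let $E$ be a holomorphic vector bundle
      on $X$ with $u^*E\cong E$ for all $u\in U$. Then $E$ is a
      successive extension of flat line bundles.
    \item Suppose that $d=2$ and that $k$ has no quadratic subfield. Let
      $\epsilon\equiv1\pmod2$ be a unit of infinite order. Then there is
      a holomorphic $\SO_3(\C)$-bundle $V$ on $X$, with no coherent
      subsheaf of rank $1$ or $2$, that admits a unique isomorphism of
      $\SO_3(\C)$-bundles $\phi\colon\epsilon^*V\to V$.
    \item In the setting of (ii), let $G_m:=(\epsilon^m-1)^{-1}L/L$, and
      let $t_m(x)$ be the trace of the $m$-th iterate of $\phi$ on the
      fibre at $x\in G_m$. For every character $\psi$ of
      $L/(\epsilon-1)L$, there are $\alpha,\beta\in\C^\times$ such that
      \[
        \sum_{x\in G_m}t_m(x)\,\psi\bigl((\epsilon^m-1)x\bigr)
        =-\bigl(1-\sigma_1(\epsilon)^m\bigr)
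          \bigl(1-\sigma_2(\epsilon)^m\bigr)(\alpha^m+\beta^m)
      \]
      for all $m\geq1$.
  \end{enumerate}
\end{maintheorem}

\begin{introremark}
  Part (iii) is a counterpart of the finite Fourier identity in
  \cite[Theorem~2]{rw1}. The fields in (ii) have no CM subfield, so they
  lie outside the classical theory of complex multiplication. We do not
  know whether the numbers $t_m(x)$ are algebraic.
\end{introremark}

\subsection{Proof overview and organization}

Write $k\otimes_\Q\R=k_v\times W$. The two exceptional cases of
Theorem~\ref{thm:classification} are those with $\dim_\R W=1$.

In Section~\ref{sec:singularities}, we transport the stalk of a system
along elements of $L$ that stay bounded in $k_v$ and tend to infinity in
$W$. If $W$ is a line, its two ends can give different limits. We realize
this with half-space divisors, as
Felder--Henriques--Rossi--Zhu \cite{fhrz} do for the elliptic gamma
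function. If $\dim W\geq2$, there is a single limit, and we use it to
remove all singularities. For rational systems of rank $1$, a similar
analysis of divisors underlies the Ore--Sato theorem \cite{sato}.

In Section~\ref{sec:holomorphic}, we treat systems without singularities
and prove Theorem~\ref{thm:classification} and
Corollary~\ref{cor:multipliers}. We bound the growth of sections by using
the exponential distortion of $L$ in $\Gamma$, a device familiar from
Lubotzky--Mozes--Raghunathan \cite{lmr}. The closest earlier results that
we know are the rigidity theorems of Sch\"afke--Singer \cite{ss} and
de~Shalit \cite{deshalit}, for commuting difference operators with
rational and elliptic coefficients, respectively.

Section~\ref{sec:relations} proves Theorem~\ref{thm:relations} by
counting subgroups of prime index.

Section~\ref{sec:tori} proves Theorem~\ref{thm:tori}. Part (i) is an
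equivariant analogue of Verbitsky's theorem \cite{verbitsky-tori} on
generic tori. The bundle in (ii) comes from an instanton of charge $1/2$
with twisted boundary conditions in the sense of 't~Hooft \cite{thooft}.
We obtain it from stable bundles on an abelian surface, studied by Umemura
\cite{umemura}, Mukai \cite{mukai}, and Yoshioka \cite{yoshioka}, by
rotating the complex structure as in \cite{verbitsky-hyper}. These
bundles are known. What we add is the action of the units.

\section{Singularities of difference systems}
\label{sec:singularities}

In this section and the next, $k$ has infinite unit group. The ideal $L$
is a lattice in $k_v\times W$, and we write $\lambda_W$ for the second
component of $\lambda\in k$. Fix a Euclidean norm on $W$. Fix $D>0$ such
that for every $(x,y)\in k_v\times W$ some $\lambda\in L$ satisfies
\[
  \lvert x-\lambda\rvert\leq D
  \quad\text{and}\quad
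  \lVert y-\lambda_W\rVert\leq D.
\]
For $R\geq D$, set $Y_R:=\{\lambda\in L:\lvert\lambda\rvert\leq R\}$.
This set is infinite, and only finitely many of its elements have
$\lambda_W$ in a given bounded set.

Write $t_\lambda$ for translation by $\lambda$, and
$A_\lambda:=A_{t_\lambda}$. Let $\calo_z$ and $\calm_z$ be the rings of
holomorphic and meromorphic germs at $z$. For a difference system $A$,
define the $\calo_z$-lattice
\[
  \Lambda_z(\lambda):=A_\lambda^{-1}\calo_z^r\subset\calm_z^r.
\]
The cocycle relation gives
\begin{equation}
  \label{eq:step}
  \Lambda_z(\lambda+\sigma)=\Lambda_z(\lambda)
  \quad\text{if $A_\sigma$ is regular at $z+\lambda$.}
\end{equation}

\subsection{The case \texorpdfstring{$\dim W=1$}{dim W = 1}}

\begin{proposition}
  \label{prop:existence}
  If $\dim W=1$, then some difference system for $\Gamma$ is not
  equivalent to a constant one.
\end{proposition}

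\begin{proof}
  Suppose that $A_g(z)=B(gz)^{-1}\rho(g)B(z)$ with $\rho$ constant. For
  fixed $z$, the matrix $B$ is regular at $z+\lambda$ for all but
  finitely many $\lambda\in Y_D$, and then
  $\Lambda_z(\lambda)=B^{-1}\calo_z^r$. It therefore suffices to find a
  system for which $\Lambda_z(\lambda)$ takes two values infinitely often
  on $Y_D$.

  \emph{Step 1. A cocycle of divisors.}
  Identify $W$ with $\R$ and choose $a\in k$ outside $L$. Let $U_1$ be
  the group of $u\in U$ with $u_W>0$ and $(u-1)a\in L$. It has finite
  index, and $t_a$ normalizes $\Gamma_1:=L\rtimes U_1$. Let
  $H\colon\C\to\Z$ be the indicator function of
  $\{\lambda\in L:\lambda_W>0\}$. For $g\in\Gamma_1$, the function
  $H\circ g-H$ is supported on elements $\lambda\in L$ with $\lambda_W$
  in a bounded interval. There are $O(R^2)$ such elements in $Y_R$.

  Let $\calf$ be the group of quotients of nonzero entire functions of
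  order at most $2$. By Hadamard's factorization theorem, $H\circ g-H$ is
  the divisor of an element of $\calf$, and the elements with trivial
  divisor form the group $\calp:=\{e^P:P\in\C[z],\ \deg P\leq2\}$. Thus
  $g\mapsto H\circ g-H$ defines a class
  $\xi\in H^1(\Gamma_1,\calf/\calp)$.

  \emph{Step 2. Lifting to functions.}
  Conjugation by $t_a$, together with $f(z)\mapsto f(z+a)$, defines an
  operator $T$ on these cohomology groups. The degree filtration of
  $\calp$ has three graded pieces. The operator $T$ acts trivially on
  each of them, on $L$, and on $\Gamma_1/L$. By the Hochschild--Serre
  spectral sequence and the long exact sequences of the filtration, some
  power $(T-1)^N$ with $N\geq1$ annihilates $H^2(\Gamma_1,\calp)$. Hence
  $(T-1)^N\xi$ lifts to a cocycle $c$ with values in $\calf$. This is a
  system of rank $1$ for $\Gamma_1$.

  \emph{Step 3. The two limits.}
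  Fix $z$, and let $\lambda\in Y_D$ with $\lambda_W\to\pm\infty$. Then
  $H(z+\lambda)-H(z)$ has two limits, whose difference is
  $\mathbf{1}_L(z)$. For the coboundary of a locally finite divisor, the
  two limits agree. The two limits of the order of $c_\lambda$ at $z$
  therefore differ by $((T-1)^N\mathbf{1}_L)(z)$. On $\Q$-valued
  functions on $\C/L$, the operator $T$ has finite order, and it does not
  fix $\mathbf{1}_L$. So this difference is nonzero for some $z$.

  Finally, induce $c$ from $\Gamma_1$ to $\Gamma$. The restriction of the
  induced system to $L$ is diagonal, with $c$ as one of its entries, so
  it has the required property.
\end{proof}

\subsection{The case \texorpdfstring{$\dim W\geq2$}{dim W at least 2}}

\begin{proposition}
  \label{prop:removal}
  If $\dim W\geq2$, then every difference system is equivalent to one
  whose matrices are regular at every point of $\C$.
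\end{proposition}

\begin{proof}
  \emph{Step 1. The limiting lattice.}
  Fix $R\geq D$, and consider the finite set
  \[
    \Sigma_R:=\{\sigma\in L:\lvert\sigma\rvert\leq2R,\
    \lVert\sigma_W\rVert\leq3D\}.
  \]
  Let $Z_R\subset\C$ be the closed discrete set of points at which some
  $A_\sigma$ with $\sigma\in\Sigma_R$ is not regular. Call
  $\lambda\in Y_R$ \emph{bad} for $z$ if $z+\lambda\in Z_R$. For each $z$
  there are finitely many bad elements.

  Suppose that the $W$-components of the bad elements lie within distance
  $\rho$ of a point $y\in W$. We claim that $\Lambda_z(\lambda)$ is the
  same for all $\lambda\in Y_R$ with
  \begin{equation}
    \label{eq:far}
    \lVert\lambda_W-y\rVert>\rho+D.
  \end{equation}
  Let $\lambda$ and $\mu$ be two such elements. Since $\dim W\geq2$, the
  complement of the closed ball of radius $\rho+D$ about $y$ is
  connected. Choose points $y_0=\lambda_W,y_1,\ldots,y_m=\mu_W$ in this
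  complement with consecutive distances at most $D$. Set
  $\lambda_0:=\lambda$ and $\lambda_m:=\mu$. For $0<i<m$, choose
  $\lambda_i\in Y_D$ whose $W$-component is within $D$ of $y_i$. No
  $\lambda_i$ is bad, and $\lambda_{i+1}-\lambda_i\in\Sigma_R$.
  Equation~\ref{eq:step} proves the claim.

  Thus $\Lambda_z(\lambda)$ takes a single value $\Lambda_z$ for all but
  finitely many $\lambda\in Y_R$. Since $Y_R$ contains the infinite set
  $Y_D$, this value does not depend on $R$.

  \emph{Step 2. Equivariance.}
  Let $g(z)=uz+\mu$. The relation $t_{u\lambda}g=gt_\lambda$ gives
  \[
    A_{u\lambda}(g\zeta)A_g(\zeta)=A_g(\zeta+\lambda)A_\lambda(\zeta).
  \]
  For all but finitely many $\lambda\in Y_D$, the matrix $A_g$ is regular
  at $z+\lambda$, and we have $\Lambda_z(\lambda)=\Lambda_z$ and
  $\Lambda_{gz}(u\lambda)=\Lambda_{gz}$. Taking germs at $\zeta=z$, we
  find that $A_g$ carries $\Lambda_z$ onto $g^*\Lambda_{gz}$.

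  \emph{Step 3. Coherence.}
  Let $\Delta\subset\C$ be a bounded disc. We show that
  $\Lambda_z=\calo_z^r$ for all but finitely many $z\in\Delta$. Take
  $R=D$, and let $Z'$ be the finite set of points of $Z_D$ within
  distance $D$ of $\Delta$. If $z\in\Delta$ has no bad element, then
  Step~1, with a distant $y$, gives $\Lambda_z=\Lambda_z(0)=\calo_z^r$.

  Otherwise, let $\nu$ be bad for $z$. Every other bad element differs
  from $\nu$ by an element of the finite set $(Z'-Z')\cap L$. So Step~1
  applies with $y=\nu_W$ and with $\rho$ independent of $z\in\Delta$. If
  $\lVert\nu_W\rVert>\rho+D$, then $\lambda=0$ satisfies
  Equation~\ref{eq:far}, and again $\Lambda_z=\calo_z^r$. If not, then
  $\nu$ belongs to a fixed finite set, and so does $z\in Z'-\nu$.

  The lattices $\Lambda_z$ are therefore the stalks of a locally free
  sheaf on $\C$. Every holomorphic vector bundle on $\C$ is trivial, so
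  there is $B\in\GL_r(\calm)$ with $B\Lambda_z=\calo_z^r$ for all $z$. By
  Step~2, the matrices $B(gz)A_g(z)B(z)^{-1}$ are regular everywhere.
\end{proof}

\section{Systems without singularities}
\label{sec:holomorphic}

In this section, every $A_g$ is regular everywhere. Thus $\Gamma$ acts on
the trivial bundle $E$ of rank $r$ through maps
$A_g(z)\colon E_z\to E_{gz}$. It acts on entire sections by
$(gf)(gz):=A_g(z)f(z)$. We assume that $k$ is not real quadratic.

We first construct a finite-dimensional space of sections that is stable
under $U$. We then bound the growth of its translates, and finally use
the resulting representation of $\Gamma$ to trivialize $E$.

\subsection{Sections that are finite under the units}

\begin{lemma}
  \label{lem:finite}
  There is a finite-dimensional $U$-stable space $F$ of entire sections
  of $E$ that generates every fibre.
\end{lemma}

\begin{proof}
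  Choose $u\in U$ with $\lvert u\rvert>1$. The operator
  $(uf)(z)=A_u(z/u)f(z/u)$ is compact on bounded holomorphic sections
  over the unit disc. Evaluation at $0$ intertwines it with the
  invertible matrix $A_u(0)$. Let $F$ be the sum of its generalized
  eigenspaces for the eigenvalues of $A_u(0)$. By Riesz theory, $F$ is
  finite-dimensional and maps onto $E_0$.

  The operator $u$ is bijective on $F$ and multiplies radii of
  convergence by $\lvert u\rvert$, so the elements of $F$ are entire.
  Since $U$ is abelian, it preserves $F$. The set of $z$ at which $F$
  generates $E_z$ is open, contains $0$, and is stable under $u$. Hence
  it is $\C$.
\end{proof}

Apply the lemma to the dual bundle and dualize. We obtain a
finite-dimensional representation $Q$ of $U$ and a $U$-equivariant
embedding of $E$ as a subbundle of $Q\times\C$. We give $E$ the metric
induced by a Hermitian norm on $Q$, and regard its sections as entire
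functions with values in $Q$. This has two consequences.
\begin{itemize}
  \item For $u\in U$, the operator norm $\lVert A_u(z)\rVert$ is at most
    the norm of $u$ on $Q$, for every $z$.
  \item The elements of $F$ are polynomials. Indeed, let
    $\lvert u\rvert>1$. The operator $u$ acts on the coefficient of $z^j$
    by $u^{-j}$ times its action on $Q$. For large $j$, this map has no
    eigenvalue in common with the action of $u$ on $F$.
\end{itemize}

\subsection{Growth of the translations}

Set $\kappa:=[k_v:\R]/\dim W$. By Dirichlet's unit theorem, there are
$u_0=1,u_1,u_2,\ldots$ in $U$ such that
\[
  \lvert u_j\rvert\asymp2^j
  \quad\text{and}\quad
  \lvert\sigma(u_j)\rvert\asymp2^{-j\kappa}
\]
for every embedding $\sigma$ that does not induce $v$. The ratios
$u_{j+1}/u_j$ lie in a finite set. Hence there is a constant $C$ with
\begin{equation}
  \label{eq:unit-bound}
  \lVert A_{u_n}(z)^{\pm1}\rVert\leq C^n
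  \quad\text{for all $n\geq 0$ and $z\in\C$.}
\end{equation}

\begin{lemma}
  \label{lem:polynomial}
  There is an exponent $b$, independent of $\lambda$, such that
  \[
    \lVert A_\lambda(z)\rVert=O_\lambda\bigl((1+\lvert z\rvert)^b\bigr)
  \]
  for every $\lambda\in L$ and all $z\in k_v$.
\end{lemma}

\begin{proof}
  We first prove that
  \begin{equation}
    \label{eq:distortion}
    \lVert A_\mu(z)^{\pm1}\rVert
    =O_R\bigl((1+\lvert\mu\rvert)^{b_0}\bigr)
  \end{equation}
  for $\mu\in L$ with $\lVert\mu_W\rVert\leq D$ and for
  $\lvert z\rvert\leq R$, with $b_0$ independent of $R$.

  Let $n\geq1$ be least with $\lvert\mu\rvert\leq2^n$, and put
  $p:=(\mu,0)\in k_v\times W$. Since $u_jL=L$, we can choose
  $\mu_0,\ldots,\mu_n\in L$ such that every $u_j^{-1}(p-\mu_j)$ lies in a
  bounded set independent of $\mu$. We may take $\mu_0=\mu$ and
  $\mu_n=0$. The elements $\tau_j:=u_j^{-1}(\mu_j-\mu_{j+1})$ of $L$ are
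  then bounded, so the maps
  \[
    h_j(w):=\frac{u_j}{u_{j+1}}(w+\tau_j)
  \]
  belong to a fixed finite subset of $\Gamma$.

  With $w_j:=(z+\mu-\mu_j)/u_j$, we have $w_0=z$, $h_j(w_j)=w_{j+1}$, and
  $u_nw_n=z+\mu$. Thus $t_\mu=u_nh_{n-1}\cdots h_0$, and
  \[
    A_\mu(z)=A_{u_n}(w_n)A_{h_{n-1}}(w_{n-1})\cdots A_{h_0}(w_0).
  \]
  Moreover, $\lvert w_j\rvert=O(1+2^{-j}R)$. So all but $O_R(1)$ of the
  points $w_j$ lie in a disc independent of $R$. On that disc, the
  matrices $A_{h_j}^{\pm1}$ are uniformly bounded. The remaining factors
  $A_{h_j}(w_j)^{\pm1}$ contribute $O_R(1)$. Together with
  Equation~\ref{eq:unit-bound}, this proves
  Equation~\ref{eq:distortion}.

  Now let $z\in k_v$. Write $z=z'+\mu$ with $\lvert z'\rvert\leq D$,
  $\mu\in L$, and $\lVert\mu_W\rVert\leq D$. Translations commute, so
  \[
    A_\lambda(z)=A_\mu(z'+\lambda)A_\lambda(z')A_\mu(z')^{-1}.
  \]
  The lemma follows with $b=2b_0$.
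\end{proof}

When $v$ is real, this lemma controls only the real line. Off the real
line we use the following weaker bound.

\begin{lemma}
  \label{lem:order}
  If $v$ is real, then
  $\log\lVert A_\lambda(z)\rVert\leq O_\lambda(1+\lvert z\rvert^{1/2})$
  for every $\lambda\in L$ and all $z\in\C$.
\end{lemma}

\begin{proof}
  Since $k$ is not real quadratic, we have $\kappa\leq1/2$. Let $n\geq1$
  be least with $\lvert z\rvert\leq2^n$, and put $\nu:=\lambda/u_n$. Then
  $t_\lambda=u_nt_\nu u_n^{-1}$, so
  \[
    \lVert A_\lambda(z)\rVert\leq C^{2n}\lVert A_\nu(z/u_n)\rVert.
  \]
  We have $\lvert z/u_n\rvert=O(1)$, $\lvert\nu\rvert=O_\lambda(1)$, and
  $\lVert\nu_W\rVert=O_\lambda(2^{n/2})$. Approximate the segment from
  $0$ to $(\nu,\nu_W)$ by points of $L$. This writes $\nu$ as a sum of
  $O_\lambda(2^{n/2})$ elements of a fixed finite set, with partial sums
  that are $O_\lambda(1)$ in $k_v$. Hence $A_\nu(z/u_n)$ is a product of
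  $O_\lambda(2^{n/2})$ matrices of norm $O_\lambda(1)$.
\end{proof}

\begin{lemma}
  \label{lem:representation}
  The span $F'$ of the sections $t_\lambda f$, for $\lambda\in L$ and
  $f\in F$, is a finite-dimensional representation of $\Gamma$.
\end{lemma}

\begin{proof}
  The space $F'$ is stable under $\Gamma$. Let $b'$ bound the degrees of
  the polynomials in $F$. By Lemma~\ref{lem:polynomial}, every element of
  $F'$ is $O((1+\lvert z\rvert)^{b+b'})$ on $k_v$. If $v$ is real, it
  also has order at most $1/2$ by Lemma~\ref{lem:order}. The
  Phragm\'en--Lindel\"of principle in the two half-planes then extends
  the polynomial bound to $\C$. In either case, Liouville's theorem shows
  that $F'$ consists of $Q$-valued polynomials of degree at most $b+b'$.
\end{proof}

\subsection{A constant trivialization}

\begin{proposition}
  \label{prop:constant}
  If $k$ is not real quadratic, then every system that is regular
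  everywhere is equivalent to a constant one.
\end{proposition}

\begin{proof}
  The group $U$ permutes the finitely many characters of $L$ that occur
  in $F'$. Each of them is fixed by some $u\neq1$, and is therefore
  trivial on $(u-1)L$. So a $U$-stable subgroup $L_0\subset L$ of finite
  index acts unipotently on $F'$. Its logarithm extends to a $\C$-linear
  map
  \[
    N\colon L\otimes_\Z\C\longrightarrow\mathrm{End}(F').
  \]
  The operators $N(y)$ are nilpotent, commute with each other and with
  $L$, and satisfy $uN(y)u^{-1}=N(uy)$. Let
  $e\in L\otimes\C=k\otimes\C$ be the idempotent of the fixed embedding
  $k\subset\C$.

  Let $K_z$ be the kernel of the surjection $F'\to E_z$. The map
  $z\mapsto K_z$ to a Grassmannian is holomorphic, and $K_{gz}=gK_z$. We
  claim that
  \begin{equation}
    \label{eq:kernel}
    K_z=\exp(zN(e))K_0.
  \end{equation}
  The orbit of $K_0$ under $\exp N(L\otimes\C)$ is a locally closed
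  subvariety of the Grassmannian. It is isomorphic to a quotient vector
  space $P$ of $L\otimes\C$. Let $\pi\colon L\otimes\C\to P$ be the
  projection. For $\lambda\in L_0$, the point $K_\lambda$ lies in the
  orbit and corresponds to $\pi(\lambda)$. Hence $\pi$ is continuous on
  $L_0$ for the topology of $k_v$.

  The group $L_0$ is dense in $k_v$, because it spans $k_v$ over $\R$ and
  is stable under a contraction. Thus $\pi|_{L_0}$ extends to an
  $\R$-linear map $k_v\to P$, which by continuity sends $z$ to $K_z$. If
  $v$ is real, this map is $z\mapsto z\pi(e)$. Equation~\ref{eq:kernel}
  then holds on $\R$, and hence on $\C$. If $v$ is complex, the map is
  $z\mapsto z\pi(e)+\bar z\pi(\bar e)$. It is holomorphic, so
  $\pi(\bar e)=0$. This proves the claim in both cases.

  By Equation~\ref{eq:kernel}, the operator $\exp(-zN(e))$ gives a
  holomorphic trivialization $E_z=F'/K_z\to F'/K_0$. In this
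  trivialization, $u\in U$ and $\lambda\in L$ act by the maps induced by
  \begin{align*}
    \exp(-uzN(e))\,u\,\exp(zN(e))&=u,\\
    \exp(-(z+\lambda)N(e))\,t_\lambda\,\exp(zN(e))
      &=\exp(-\lambda N(e))\,t_\lambda.
  \end{align*}
  Neither depends on $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
  Since the unit group is infinite, $W\neq0$. The two listed cases are
  those with $\dim W=1$, and Proposition~\ref{prop:existence} applies to
  them. In all other cases, we apply Proposition~\ref{prop:removal} and
  then Proposition~\ref{prop:constant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multipliers}]
  Let $A$ be equivalent to the representation $\rho$ of $\Gamma$. Since
  $\Gamma$ is finitely generated and solvable, the Lie--Kolchin theorem
  makes $\rho$ triangular on a finitely generated subgroup of finite
  index. A fixed power of every eigenvalue of every $\rho(g)$ then lies
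  in a finitely generated subgroup of $\C^\times$. So the eigenvalues
  themselves lie in a finitely generated subgroup $M$.

  Suppose that $g$ has linear part $u$ and fixes $x$, and that $A_g$ is
  regular at $x$. Then $g$ acts on $\calm_x^r$. It preserves both
  $\Lambda:=\calo_x^r$ and the lattice $\Lambda'$ given by the constant
  trivialization. On $(z-x)^j\Lambda'/(z-x)^{j+1}\Lambda'$ it acts by
  $u^{-j}\rho(g)$. For large $n$, the space $\Lambda/(z-x)\Lambda$ is a
  subquotient of $(z-x)^{-n}\Lambda'/(z-x)^n\Lambda'$. Hence the
  eigenvalues of $A_g(x)$ lie in the finitely generated group $UM$.
\end{proof}

\section{Relations among Stark numbers}
\label{sec:relations}

We prove Theorem~\ref{thm:relations}. The point is that a unit group of
rank at least $2$ can be shrunk without acquiring new fixed points.

\begin{lemma}
  \label{lem:subgroups}
  Let $U$ be torsion-free of rank at least $2$. For every sufficiently
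  large prime $\ell$, there is a subgroup $U'\subset U$ of index $\ell$
  with $G(U')=G(U)$.
\end{lemma}

\begin{proof}
  Let $I(U)$ be the ideal of $\calo_k$ generated by the elements $u-1$
  with $u\in U$. Then $G(U)=I(U)^{-1}L/L$. Fix $\eta\neq1$ in $U$.

  Suppose that $U'$ has index $\ell$ and that $I(U')\neq I(U)$. Choose a
  prime $\mfq$ whose exponent in $I(U')$ is larger than its exponent $e$
  in $I(U)$. The kernel of $U\to(\calo_k/\mfq^{e+1})^\times$ is a proper
  subgroup containing $U'$, so it equals $U'$. Thus $\mfq$ determines
  $U'$. Also, $\ell$ divides $\rmn(\mfq)^e(\rmn(\mfq)-1)$, so
  $\rmn(\mfq)\geq\ell$. Finally, $\mfq$ divides $\eta^\ell-1$, whose norm
  is nonzero and of size $\exp O(\ell)$.

  There are therefore $O(\ell/\log\ell)$ such subgroups $U'$. But $U$ has
  at least $\ell+1$ subgroups of index $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
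  For $U'$ as in Lemma~\ref{lem:subgroups}, we have
  $Z_{U'}(s,x)=\ell Z_U(s,x)$, so $\theta_{U'}=\theta_U^\ell$. Some $V_i$
  therefore contains $\theta_U^\ell$ for infinitely many $\ell$. Let $P$
  be a Laurent polynomial that vanishes on $V_i$. Collecting terms gives
  $P(\theta_U^t)=\sum_jc_j\mu_j^t$ with distinct positive real numbers
  $\mu_j$. This function of $t$ has arbitrarily large real zeros, so
  every $c_j$ is zero.
\end{proof}

\section{Vector bundles on complex tori}
\label{sec:tori}

We prove Theorem~\ref{thm:tori}. Give $X=\C^d/L$ the standard flat
metric, with K\"ahler form $\omega=\omega_1+\cdots+\omega_d$, where
$\omega_j:=\frac i2dz_j\wedge d\bar z_j$. We represent cohomology classes
by constant forms.

\subsection{Dimension at least \texorpdfstring{$3$}{3}}

We use the following theorem, due to Simpson \cite[Theorem~2]{simpson}
for projective manifolds and to Nie--Zhang \cite{nz} for compact K\"ahler
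manifolds. A semistable vector bundle $E$ with
$\ch_1(E)\cdot\omega^{d-1}=\ch_2(E)\cdot\omega^{d-2}=0$ is a successive
extension of unitary flat bundles. On a torus, unitary flat bundles are
sums of flat line bundles.

\begin{proof}[Proof of Theorem~\ref{thm:tori}(i)]
  A unit $u$ multiplies the coefficient of $\omega_i$ in a cohomology
  class by $\lvert\sigma_i(u)\rvert^2$. It multiplies the coefficient of
  $\omega_i\wedge\omega_j$ by $\lvert\sigma_i(u)\sigma_j(u)\rvert^2$.
  Since $d\geq3$, these characters of $U$ are nontrivial by Dirichlet's
  theorem. The classes $\ch_1(E)$ and $\ch_2(E)$ are invariant, so these
  coefficients vanish in them. Hence
  $\ch_1(E)\cdot\omega^{d-1}=\ch_2(E)\cdot\omega^{d-2}=0$.

  It remains to prove that $E$ is semistable. Let $S\subset E$ be a
  coherent subsheaf, and let $a_i$ be the coefficient of $\omega_i$ in
  $c_1(S)$. For $u\in U$, the sheaf $u^*S$ also embeds in $E$. Its degree
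  is a fixed positive multiple of $\sum_ia_i\lvert\sigma_i(u)\rvert^2$.
  The degrees of subsheaves of $E$ are bounded above
  \cite[Chapter~V, Section~7]{kobayashi}. Take powers of a unit whose
  absolute value is greater than $1$ at $\sigma_i$ and less than $1$ at
  the other places. We find that $a_i\leq0$ for every $i$, so
  $\deg S\leq0$.
\end{proof}

\subsection{Quartic fields}

Now let $d=2$, and assume that $k$ has no quadratic subfield.

\begin{lemma}
  \label{lem:picard}
  The torus $X$ and its finite unramified covers have no nonzero rational
  class of type $(1,1)$. In particular, they have no nonzero rational
  anti-self-dual class.
\end{lemma}

\begin{proof}
  The Galois closure of $k$ has group $A_4$ or $S_4$, which is transitive
  on pairs of embeddings. Write a rational alternating form on $k$ in the
  basis of forms $\sigma\wedge\sigma'$. Up to sign, its six coefficients
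  are Galois conjugate. If it has type $(1,1)$, then the coefficient of
  $\sigma_1\wedge\sigma_2$ vanishes, so all six vanish. Anti-self-dual
  forms have type $(1,1)$.
\end{proof}

Fix $B\in H^2(X,\Z)$ with $B^2=2$. By an \emph{instanton} we mean an
anti-self-dual connection on an $\SO(3)$-bundle over $X$ with
$w_2\equiv B\pmod2$ and $p_1=-2$, taken up to isomorphism.

\begin{lemma}
  \label{lem:holonomy}
  Every instanton has holonomy group $\SO(3)$ and is fixed by only
  finitely many translations.
\end{lemma}

\begin{proof}
  The connection is not flat, because $p_1\neq0$. Suppose that its
  restricted holonomy group is $\SO(2)$. On a cover of degree at most
  $2$, it then reduces to a line bundle with nonzero anti-self-dual
  curvature. This curvature is harmonic, which contradicts
  Lemma~\ref{lem:picard}. So the holonomy group is $\SO(3)$.

  The bundle automorphisms that preserve the connection and cover
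  translations form a compact Lie group. It embeds in $X$, since $\SO(3)$
  has trivial centre. If it were infinite, it would contain a circle
  acting on $X$ without fixed points. The localization formula would then
  give $p_1=0$.
\end{proof}

To classify instantons, we use two known results.
\begin{enumerate}[(a)]
  \item A stable bundle on a compact K\"ahler manifold has a unique
    Hermitian--Yang--Mills connection. Conversely, a bundle with such a
    connection is polystable, and every saturated subsheaf of the same
    slope is a parallel subbundle \cite{uy,kobayashi}.
  \item Let $X'$ be an abelian surface, and let $\mathbf v$ be a
    primitive Mukai vector of positive rank with $\mathbf v^2=2$. For a
    general polarization, the moduli space of stable sheaves with vector
    $\mathbf v$ is a nonempty connected smooth projective variety of
    dimension $4$ \cite{mukai}, \cite[Theorem~0.1]{yoshioka}.
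\end{enumerate}

\begin{proposition}
  \label{prop:instanton}
  Instantons exist, and any two differ by a translation.
\end{proposition}

\begin{proof}
  The self-dual part of $B$ is nonzero, because $B^2>0$. There is a
  constant complex structure, compatible with the metric and orientation,
  whose K\"ahler form $\omega'$ is a positive multiple of this part. Let
  $X'$ be the resulting complex torus. On $X'$, the class $B$ has type
  $(1,1)$, positive square, and positive degree. So it is ample, and $X'$
  is an abelian surface.

  Consider sheaves on $X'$ of rank $2$ with $c_1=B$ and $c_2=1$. Their
  Mukai vector $(2,B,0)$ is primitive and has square $2$. The walls for
  slope stability are the hyperplanes orthogonal to certain integral
  $(1,1)$-classes of square $c_1^2-4c_2=-2$. If such a class were
  orthogonal to $\omega'$, it would be anti-self-dual. By
  Lemma~\ref{lem:picard}, $\omega'$ therefore lies on no wall. So slope
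  semistability and slope stability for $\omega'$ coincide, and they
  agree with stability for a general polarization in the chamber of
  $\omega'$.

  Let $M$ be the moduli space in (b). All of its sheaves are locally
  free, since otherwise the double dual would have $4c_2-c_1^2<0$,
  contrary to Bogomolov's inequality. By (a), every bundle in $M$ gives
  an instanton on its bundle of trace-free skew-Hermitian endomorphisms.
  Conversely, every instanton lifts to a Hermitian--Yang--Mills
  $\mathrm{U}(2)$-connection with $c_1=B$ and $c_2=1$. The corresponding
  holomorphic bundle on $X'$ is stable by Lemma~\ref{lem:holonomy}.

  The four-dimensional abelian variety $X'\times\mathrm{Pic}^0(X')$ acts
  on $M$ by translation and tensor product. Its stabilizers are finite:
  Lemma~\ref{lem:holonomy} leaves finitely many translations, and
  determinants then fix the line bundle up to $2$-torsion. By (b), the
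  action is transitive. Tensoring with a flat line bundle does not change
  the instanton, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}(ii)]
  We return to the complex structure of $X$. An instanton defines a
  holomorphic $\SO_3(\C)$-bundle $V_0$ on $X$ with a
  Hermitian--Yang--Mills connection. By Lemma~\ref{lem:picard}, every
  coherent subsheaf has degree $0$. By (a), its saturation is a parallel
  subbundle. Since $\SO(3)$ acts irreducibly on $\C^3$,
  Lemma~\ref{lem:holonomy} shows that $V_0$ has no subsheaf of rank $1$
  or $2$.

  The same is then true of $\epsilon^*V_0$, which is therefore stable. By
  (a), it has a Hermitian--Yang--Mills connection. Holomorphic tensors of
  such a bundle of degree $0$ are parallel, so this connection preserves
  the quadratic form and the orientation. It thus reduces to an
  anti-self-dual $\SO(3)$-connection. The automorphism $\epsilon$ has
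  degree $1$ and acts trivially on $H^2(X,\Z/2\Z)$, so this connection is
  again an instanton. By Proposition~\ref{prop:instanton}, there is
  $a\in X$ with $\epsilon^*V_0\cong t_a^*V_0$ as $\SO_3(\C)$-bundles.

  Since $1-\epsilon^{-1}$ is an isogeny, we can choose $b\in X$ with
  $b=a+\epsilon^{-1}b$. Then $V:=t_b^*V_0$ satisfies
  \[
    \epsilon^*V\cong t_{\epsilon^{-1}b}^*\epsilon^*V_0
    \cong t_{a+\epsilon^{-1}b}^*V_0=V.
  \]
  The automorphisms of the stable bundle $V$ are scalars, and the only
  scalar in $\SO_3(\C)$ is $1$. Hence $\phi$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}(iii)]
  Let $P_\psi$ be the flat line bundle whose sections are the functions
  with $f(z+\lambda)=\psi(\lambda)f(z)$. Since $\psi$ is invariant under
  $\epsilon$, the substitution $f(z)\mapsto f(\epsilon z)$ defines an
  isomorphism $\epsilon^*P_\psi\to P_\psi$. Its $m$-th iterate acts on
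  the fibre at $x\in G_m$ by $\psi((\epsilon^m-1)x)$.

  The bundle $V\otimes P_\psi$ and its dual have no subsheaf of rank $1$.
  So $H^0(X,V\otimes P_\psi)=0$, and $H^2(X,V\otimes P_\psi)=0$ by Serre
  duality. Since $c_1(V)=0$ and $c_2(V)=-p_1=2$, the Riemann--Roch
  theorem gives $\dim H^1(X,V\otimes P_\psi)=2$. Let $\alpha$ and $\beta$
  be the eigenvalues of the automorphism of this space induced by
  $\epsilon$ and $\phi$.

  The fixed points of $\epsilon^m$ on $X$ are the points of $G_m$. At
  each of them, its derivative has eigenvalues $\sigma_1(\epsilon)^m$ and
  $\sigma_2(\epsilon)^m$, neither of which is $1$. The holomorphic
  Lefschetz formula of Atiyah--Bott \cite[Theorem~4.12]{ab} now gives
  \[
    -(\alpha^m+\beta^m)
    =\sum_{x\in G_m}
    \frac{t_m(x)\,\psi((\epsilon^m-1)x)}
    {(1-\sigma_1(\epsilon)^m)(1-\sigma_2(\epsilon)^m)}.
    \qedhere
  \]
\end{proof}

\begin{thebibliography}{FHRZ08}

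\bibitem[AB68]{ab}
M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for
elliptic complexes II. Applications}, Ann. of Math. \textbf{88} (1968).

\bibitem[BCG23]{bcg}
N.~Bergeron, P.~Charollois, and L.~E. Garc\'{i}a, \emph{Elliptic units
for complex cubic fields}, preprint, 2023.

\bibitem[dS21]{deshalit}
E.~de Shalit, \emph{Elliptic $(p,q)$-difference modules}, Algebra Number
Theory \textbf{15} (2021).

\bibitem[FHRZ08]{fhrz}
G.~Felder, A.~Henriques, C.~A. Rossi, and C.~Zhu, \emph{A gerbe for the
elliptic gamma function}, Duke Math. J. \textbf{141} (2008).

\bibitem[Kob87]{kobayashi}
S.~Kobayashi, \emph{Differential geometry of complex vector bundles},
Princeton University Press, 1987.

\bibitem[LMR00]{lmr}
A.~Lubotzky, S.~Mozes, and M.~S. Raghunathan, \emph{The word and
Riemannian metrics on lattices of semisimple groups}, Publ. Math.
IH\'ES \textbf{91} (2000).

\bibitem[Mor26]{morain}
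P.~L.~L. Morain, \emph{Geometric families of multiple elliptic Gamma
functions and arithmetic applications, III}, arXiv:2610.12169.

\bibitem[Muk84]{mukai}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an
abelian or K3 surface}, Invent. Math. \textbf{77} (1984).

\bibitem[NZ18]{nz}
Y.~Nie and X.~Zhang, \emph{Semistable Higgs bundles over compact K\"ahler
manifolds}, J. Geom. Anal. \textbf{28} (2018).

\bibitem[RW26a]{rw1}
D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite
quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[RW26b]{rw2}
D.~Radchenko and C.~Wheeler, sequel to \cite{rw1}, preprint, 2026, as
cited in \cite{zhang}.

\bibitem[Sat90]{sato}
M.~Sato, \emph{Theory of prehomogeneous vector spaces (algebraic part)},
notes by T.~Shintani, translated by M.~Muro, Nagoya Math. J.
\textbf{120} (1990).

\bibitem[SS19]{ss}
R.~Sch\"afke and M.~F. Singer, \emph{Consistent systems of linear
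differential and difference equations}, J. Eur. Math. Soc. \textbf{21}
(2019).

\bibitem[Sim92]{simpson}
C.~T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math.
IH\'ES \textbf{75} (1992).

\bibitem[Sta80]{stark}
H.~M. Stark, \emph{$L$-functions at $s=1$. IV. First derivatives at
$s=0$}, Adv. Math. \textbf{35} (1980).

\bibitem[Tat84]{tate}
J.~Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en
$s=0$}, Progr. Math. 47, Birkh\"auser, 1984.

\bibitem[tH81]{thooft}
G.~'t~Hooft, \emph{Some twisted self-dual solutions for the Yang--Mills
equations on a hypertorus}, Comm. Math. Phys. \textbf{81} (1981).

\bibitem[UY86]{uy}
K.~Uhlenbeck and S.-T. Yau, \emph{On the existence of
Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure
Appl. Math. \textbf{39} (1986).

\bibitem[Ume80]{umemura}
H.~Umemura, \emph{Moduli spaces of the stable vector bundles over abelian
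surfaces}, Nagoya Math. J. \textbf{77} (1980).

\bibitem[Ver96]{verbitsky-hyper}
M.~Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler
manifold}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[Ver04]{verbitsky-tori}
M.~Verbitsky, \emph{Coherent sheaves on generic compact tori}, in
Algebraic structures and moduli spaces, CRM Proc. Lecture Notes 38, 2004.

\bibitem[Yos01]{yoshioka}
K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces},
Math. Ann. \textbf{321} (2001).

\bibitem[Zha26]{zhang}
R.~Zhang, \emph{Stark units and cyclotomic Iwasawa theory over complex
cubic fields}, arXiv:2611.33349.

\end{thebibliography}

\end{document}
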